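\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Dm}{\mathrm{D}^{-}_{\mathrm{coh}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Map}{\operatorname{Map}}
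\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cPic}[1]{\overline{\mathrm{Pic}}^{\,#1}_{X/S}}
\newcommand{\Quot}[1]{\mathrm{Quot}^{#1}_{\omega/X/S}}
\newcommand{\dQuot}[1]{\mathbf{Quot}^{#1}_{\omega/X/S}}

\title{Abel maps for integral curves via a support argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang's semiorthogonal decomposition for the derived Quot schemes attached to the Abel maps of a family of integral curves. It works over any locally Noetherian base and for all four standard derived categories.

The projectivization formula on which the theorem rests is proved here rather than quoted. A support argument reduces full faithfulness to a statement about the structure sheaf. After that, the only cohomology to compute is that of line bundles on projective space.
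\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a nonempty locally Noetherian scheme $S$ and a flat projective family $X\to S$ of geometrically integral curves of arithmetic genus $p_a\ge 1$, with a section through its smooth locus. For $d\in\ZZ$, put
\[
d'=2p_a-2-d .
\]
Torsion-free sheaves of rank one and degree $d$ on the fibers form the compactified Picard scheme $\cPic{d}$ of Altman and Kleiman \cite{AK79,AK80}. Quotients of length $d$ of the relative dualizing sheaf $\omega$ form a scheme $\Quot{d}$. There are two \emph{Abel maps}
\[
\Quot{d}\xrightarrow{\ A^d\ }\cPic{d}\xleftarrow{\ A^d_\omega\ }\Quot{d'},
\]
which send a quotient with kernel $I$ to $\sHom(I,\omega)$ and to $I$, respectively. Their fibers over a sheaf $J$ consist of the lines in $H^0(J)$ and of the hyperplanes in $H^1(J)$.

Our aim is a short proof of the main theorem of Jiang's paper \cite[Theorems 1.1 and 4.4]{J25}.

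\begin{theorem}[Theorem \ref{thm:curve}]\label{thm:intro:curve}
For every $d\in\ZZ$, the Abel maps have natural quasi-smooth derived enhancements
\[
\bA^d\colon\dQuot{d}\to\cPic{d},\qquad
\bA^d_\omega\colon\dQuot{d'}\to\cPic{d}.
\]
If $d\ge p_a-1$ and $\D$ is any of $\Dqc$, $\Dm$, $\Db$, $\Perf$, then there is a semiorthogonal decomposition
\[
\D(\dQuot{d})=\Big\langle \D(\dQuot{d'}),\ (1-p_a+d)\text{ copies of }\D(\cPic{d})\Big\rangle .
\]
\end{theorem}

The enhancements are those of \cite{J25}. For Gorenstein curves they are derived Hilbert schemes of points. For a smooth complex curve the theorem is Toda's formula for symmetric powers \cite[Corollary 5.11]{Tod21}.

\subsection{Abel maps and derived projectivizations}
In \cite{J25}, the Abel maps are written as derived projectivizations by means of a theory of $\mathcal Q$-complexes. For Theorem \ref{thm:intro:curve}, ordinary Grothendieck duality is enough for this step. The real difficulty lies in the following \emph{projectivization formula}, which \cite{J25} takes from \cite[Theorem 7.5]{J22}.

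\begin{theorem}[Theorem \ref{thm:proj}]\label{thm:intro:proj}
Let $\sE$ be a perfect complex of Tor-amplitude in $[0,1]$ and rank $r\ge0$ on a derived scheme $M$. Then
\[
\D(\bP(\sE))=\big\langle \D(\bP(\sE^\vee[1])),\ r\text{ copies of }\D(M)\big\rangle .
\]
\end{theorem}

We prove this formula in full. We do not treat its analogue for Grassmannians, which \cite{J25} uses for the separate results on coherent systems.

\subsection{The support argument}
Write $P_+=\bP(\sE)$ and $P_-=\bP(\sE^\vee[1])$. The first component is embedded by a functor $\Phi$ given by an incidence correspondence $P_-\leftarrow Z\to P_+$. The three maps
\[
P_+\to M,\qquad Z\to P_-,\qquad Z\times_{P_+}Z\to P_-\times_M P_-
\]
are projectivizations of two-term complexes of ranks $r$, $r+1$ and $r+2$, the last one only away from the diagonal. In rank $e$, the line bundles $\sO(-1),\dots,\sO(1-e)$ have zero direct image.

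For the first two maps, this vanishing gives semiorthogonality. For the third, it says that the composite of $\Phi$ with its left adjoint does not enlarge supports. The counit can then be tested on affine open subsets of $P_-$, where the structure sheaf is a generator. So \emph{full faithfulness has to be checked on the single object $\sO_{P_-}$}. One Koszul complex performs this check and also proves generation.

\subsection{Related works}
Theorem \ref{thm:intro:proj} goes back to Kuznetsov's homological projective duality \cite{Kuz07} and to Jiang and Leung \cite{JL18}. The latter prove it over a regular base, under expected dimension hypotheses, using Orlov's theorem on universal hyperplane sections and a ``chess game'' of mutations. They, and independently Belmans and Krug \cite{BK19}, deduce Toda's formula, whose original proof used d-critical flips.

General bases are treated by Jiang \cite{J21,J22,J23}. The method of \cite{J21,J23} passes to the space of all matrices and studies Lascoux-type resolutions of the images of a full set of generators; see also \cite{BLV10}. Recently Jiang and Zong \cite{JZ26} gave a new proof, valid for all derived Grassmannians in every characteristic, and applied it to Abel maps. They establish categorical Clifford relations by comparing derived blow-ups of convolution spaces along their diagonals, and then identify the vacuum category.

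We take the correspondence $Z$ and the functor $\Phi$ from \cite{J22}. Lemma \ref{lem:koszul} is a rank one form of the resolutions in \cite{J21}, and its use for generation follows the same idea. Confining a convolution kernel to the diagonal, and then measuring it by a direct image, is familiar from the Bondal--Orlov criterion \cite{BO95,Bri99} and its singular versions \cite{HLS09,San07}.

What we add is the route to full faithfulness through Proposition \ref{prop:criterion} and Lemma \ref{lem:incidence}(2). Because of it, we never compute morphisms between images of generators, and never analyze the convolution space over the diagonal. The proof needs no mutation calculus, derived symmetric powers, blow-ups or matrix factorizations.

\subsection{Notations and conventions}
Functors and fiber products are derived, categories are stable $\infty$-categories, and pullbacks of complexes are often left implicit. A map of connective complexes is \emph{surjective} if it is so on $\pi_0$. Projectivizations parametrize quotients. As in \cite{J25}, $\Dm$ consists of the almost perfect complexes and $\Db$ of the locally bounded ones among them. The letter $\D$ stands for any of the four categories in Theorem \ref{thm:intro:curve}.

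The \emph{span} of a set of objects is its closure under shifts and cofibers. The set \emph{generates} $\Dqc(Y)$ if its closure under shifts and colimits is $\Dqc(Y)$.

Sections \ref{sec:criterion} and \ref{sec:proj} rest on the following standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:bc} \textbf{Base change.} For a quasi-compact separated morphism $g$ of derived schemes, $g_*$ preserves colimits and satisfies the base change and projection formulas \cite[Propositions 3.10 and 3.19]{BFN10}.

\item\label{F:dual} \textbf{Duality.} Let $g$ be proper, locally almost of finite presentation and locally of finite Tor-amplitude; for instance, proper and quasi-smooth. Then $g_*$ preserves almost perfect complexes and perfect complexes. If $\omega_g^\bullet$ is the relative dualizing complex, then $g^*(-)\otimes\omega_g^\bullet$ is right adjoint to $g_*$, and $g_!:=g_*(-\otimes\omega_g^\bullet)$ is left adjoint to $g^*$. The complex $\omega_g^\bullet$ and these adjunctions commute with base change \cite[Theorems 5.6.0.2 and 6.1.3.2, \S\S6.4.2 and 6.4.5]{SAG}.

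\item\label{F:koszul} \textbf{Koszul complexes.} Let $i\colon Y'\to Y$ be the derived zero locus of a cosection $A\to\sO_Y$ of a vector bundle. Then $i_*\sO_{Y'}$ has a finite filtration, starting with the unit $\sO_Y\to i_*\sO_{Y'}$, whose graded pieces are $\wedge^aA[a]$ for $0\le a\le\rk A$.

\item\label{F:P} \textbf{Projective space.} For $n\ge1$, the complex $R\Gamma(\PP^{n-1}_\ZZ,\sO(k))$ is a shift of a finite free module. It is $\ZZ$ for $k=0$ and zero for $-n<k<0$. The line bundles $\sO(1),\dots,\sO(n)$ are compact generators of $\Dqc(\PP^{n-1}_\ZZ)$; cf.\ \cite{Bei78}.
\end{enumerate}

\section{A criterion for full faithfulness}\label{sec:criterion}

In this section we show that a support condition allows full faithfulness to be tested on the structure sheaf.

\subsection{Local functors}

\begin{definition}
An endofunctor $C$ of $\Dqc(Y)$ is \emph{local} if $G|_U=0$ implies $C(G)|_U=0$, for every $G\in\Dqc(Y)$ and every open $U\subseteq Y$.
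\end{definition}

\begin{lemma}\label{lem:local}
Let $Y$ be a separated derived scheme, and let $C$ be a local, colimit-preserving endofunctor of $\Dqc(Y)$. If $C(\sO_Y)=0$, then $C=0$.
\end{lemma}

\begin{proof}
Let $j\colon U\to Y$ be an affine open subscheme. The fiber of $G\to j_*j^*G$ vanishes on $U$, so
\[
j^*C(G)\simeq (j^*Cj_*)(j^*G)\qquad\text{for all }G .
\]
The functor $j^*Cj_*$ preserves colimits, and taking $G=\sO_Y$ shows that it kills $\sO_U$. As $\sO_U$ generates $\Dqc(U)$, this functor is zero. Hence $j^*C=0$ for every $U$.
\end{proof}

\subsection{Correspondences}
Let $Y\xleftarrow{q}Z\xrightarrow{p}Y'$ be morphisms between proper derived schemes over an affine derived scheme $M$, with $q$ quasi-smooth. The functor $\Phi=p_*q^*$ has the left adjoint $\Psi=q_!p^*$. Denote the projections of $Z\times_{Y'}Z$ by $a_1,a_2$, and set
\[
\rho=(qa_1,qa_2)\colon Z\times_{Y'}Z\to Y\times_MY .
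\]

\begin{proposition}\label{prop:criterion}
The functor $\Phi\colon\Dqc(Y)\to\Dqc(Y')$ is fully faithful provided that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the unit $\sO_Y\to q_*\sO_Z$ is an equivalence;
\item $\Psi$ kills the cofiber of the unit $\eta\colon\sO_{Y'}\to p_*\sO_Z$;
\item $\sK:=\rho_*a_2^*\omega_q^\bullet$ vanishes on the complement of the diagonal of $Y\times_MY$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that the cofiber $C$ of the counit $\varepsilon\colon\Psi\Phi\to\id$ satisfies the hypotheses of Lemma \ref{lem:local}. It preserves colimits by \ref{F:bc}.

Let $b_1,b_2$ be the projections of $Y\times_MY$. Base change and the projection formula give
\[
\Psi\Phi(G)\simeq q_*\big(\omega_q^\bullet\otimes a_{2*}a_1^*q^*G\big)\simeq b_{2*}(\sK\otimes b_1^*G).
\]
Suppose $G|_U=0$. Then $\sK\otimes b_1^*G$ vanishes on $b_1^{-1}(U)$ and, by (iii), off the diagonal. These two open sets cover $b_2^{-1}(U)$, so $\Psi\Phi(G)|_U=0$. Thus $C$ is local.

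By the triangle identity for $p^*\dashv p_*$, the composite
\[
q_!q^*\sO_Y=\Psi(\sO_{Y'})\xrightarrow{\ \Psi(\eta)\ }\Psi\Phi(\sO_Y)\xrightarrow{\ \varepsilon\ }\sO_Y
\]
is the counit of $q_!\dashv q^*$. This counit is invertible, because (i) and the projection formula make $q^*$ fully faithful. The first arrow is invertible by (ii). Hence so is the second, and $C(\sO_Y)=0$.
\end{proof}

\section{Derived projectivizations}\label{sec:proj}

We now apply the criterion to prove the projectivization formula.

\subsection{Two-term complexes}
Write $[A\to B]$ for the cofiber of a map of vector bundles. A \emph{two-term complex of rank $e$} is a complex that is locally of this form, with $\rk B-\rk A=e$. Equivalently, it is perfect of Tor-amplitude in $[0,1]$ and rank $e$. We use the duality $\sF^\dagger=\sF^\vee[1]$ on perfect complexes, for which
\[
\sF^{\dagger\dagger}\simeq\sF,\qquad [A\to B]^\dagger\simeq[B^\vee\to A^\vee].
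\]

\begin{definition}[\cite{J22}]
Let $\sF$ be a connective complex on a derived scheme $Y$. A $T$-point of $\bP(\sF)$ over $Y$ is a line bundle on $T$ together with a surjection onto it from $\sF_T$. The universal line bundle is denoted $\sO(1)$.
\end{definition}

For a map $\varphi\colon\sF'\to\sF$ of connective complexes, the universal property of the cofiber gives
\begin{equation}\label{eq:cofib}
\bP(\cofib\varphi)=\{\text{points $t$ of $\bP(\sF)$ with a null-homotopy of $t\circ\varphi$}\}.
\end{equation}
In particular, $\bP([A\to B])$ is the derived zero locus of a cosection $A(-1)\to\sO$ on the projective bundle $\bP(B)$.

\begin{lemma}\label{lem:basic}
Let $\sF$ be a two-term complex of rank $e$ on $Y$, and let $g\colon\bP(\sF)\to Y$ be the projection.
\begin{enumerate}
\item The map $g$ is proper and quasi-smooth of relative virtual dimension $e-1$. Locally on $Y$, we have $\omega_g^\bullet\simeq\sO(-e)[e-1]$.
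\item The functors $g^*$, $g_*$ and $g_!$ preserve $\D$.
\item If $e\ge1$, then $\sO_Y\xrightarrow{\sim}g_*\sO$, and $g_*\sO(-i)=0$ for $0<i<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine and $\sF=[\sO^m\to\sO^n]$ with $n\ge1$. Then $\bP(\sF)$ is the derived zero locus of $m$ linear forms in $\PP^{n-1}_Y$, which gives the first claim of (1). The map $g$ is a base change of the corresponding map for the generic matrix over $\mathbb A^{mn}_\ZZ$. There the forms are a regular sequence, and the adjunction formula gives $\omega^\bullet_g\simeq\sO(m-n)[n-1-m]$.

The functors $g^*$ and $g_*$ preserve perfect and almost perfect complexes, the latter by \ref{F:dual}. They also preserve $\Db$, since $g$ has finite Tor-amplitude and $g_*$ is left $t$-exact. As $\omega_g^\bullet$ is invertible, (2) follows.

By \ref{F:koszul}, the complex $g_*\sO(-i)$ has a filtration with graded pieces
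\[
\wedge^a\sO_Y^m\otimes R\Gamma\big(\PP^{n-1}_\ZZ,\sO(-i-a)\big)[a],\qquad 0\le a\le m .
\]
For $0\le i<e$ we have $0\le i+a<n$. By \ref{F:P}, only the piece with $i=a=0$ survives. This proves (3).
\end{proof}

\subsection{The incidence correspondence}
For the rest of this section, $\sE$ is a two-term complex of rank $r\ge0$ on a derived scheme $M$. Consider
\[
\pi_+\colon P_+=\bP(\sE)\to M,\qquad \pi_-\colon P_-=\bP(\sE^\dagger)\to M,
\]
with universal surjections $u\colon\sE\to L$ on $P_+$ and $v\colon\sE^\dagger\to N$ on $P_-$.

\begin{construction}[{\cite[\S7.1]{J22}}]
Let $Z\to P_+\times_MP_-$ classify null-homotopies of $u\circ v^\dagger\colon N^\dagger\to L$. Applying $\dagger$, these are the same as null-homotopies of $v\circ u^\dagger\colon L^\dagger\to N$. Denote the projections by
\[
P_-\xleftarrow{\ q\ }Z\xrightarrow{\ p\ }P_+ .
\]
\end{construction}

\begin{lemma}\label{lem:incidence}
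Each of the following maps is the projectivization of a two-term complex.
\begin{enumerate}
\item The map $q$. The rank is $r+1$, and $\sO(1)=L$.
\item The map $\rho\colon Z\times_{P_+}Z\to P_-\times_MP_-$, over the complement of the diagonal. The rank is $r+2$, and $\sO(1)=L$.
\item The map $p$, with $\sO(1)=N$. If $\sE=[\sO^m\to\sO^n]$, then the complex is $[R^\vee\to\sO^m]$, where $R=\ker(\sO^n\to L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\colon\sF\to Q$ be a surjection from a two-term complex to a vector bundle. Write $\sF=[A\to B]$ locally, and let $B'$ be the vector bundle $\ker(B\to Q)$. The octahedral axiom gives $\fib(w)\simeq[A\to B']$. Hence
\[
\cofib(w^\dagger\colon Q^\dagger\to\sF^\dagger)\simeq\fib(w)^\dagger\simeq[B'^\vee\to A^\vee]
\]
is two-term of rank $\rk Q-\rk\sF$. By \eqref{eq:cofib}, its projectivization classifies points $t$ of $\bP(\sF^\dagger)$ with a null-homotopy of $t\circ w^\dagger$.

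Taking $w=v$ gives (1), and taking $w=u$ gives (3). For (2), take $w=(v_1,v_2)\colon\sE^\dagger\to N_1\oplus N_2$ on $P_-\times_MP_-$. At a point off the diagonal with residue field $\kappa$, the linear forms $v_1,v_2$ on $\pi_0(\sE^\dagger\otimes\kappa)$ are nonzero and not proportional. So $w$ is surjective off the diagonal, by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:koszul}
Suppose that $M$ is affine and $\sE=[\sO^m\to\sO^n]$ with $m\ge1$.
\begin{enumerate}
\item The cofiber of $\sO_{P_+}\to p_*\sO_Z$ lies in $\Span(L,\dots,L^r)$, which is zero if $r=0$.
\item The objects $L,\dots,L^r$ and $p_*q^*N^j$, for $0\le j<m$, generate $\Dqc(P_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $L$ and $R$ are pulled back along the affine morphism $P_+\to\PP^{n-1}_\ZZ$. Direct image along an affine morphism is conservative, so $L,\dots,L^n$ generate $\Dqc(P_+)$ by \ref{F:P}.

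Since $\det R\simeq L^{-1}$, we have $\wedge^{n-k}R^\vee\simeq\wedge^{k-1}R\otimes L$. The truncated Koszul complexes on $\PP^{n-1}_\ZZ$ therefore give exact sequences
\[
0\to\wedge^{n-k}R^\vee\to\wedge^{k-1}\sO^n\otimes L\to\cdots\to\sO^n\otimes L^{k-1}\to L^k\to0
\]
for $1\le k\le n$. By induction on $k$,
\begin{equation}\label{eq:span}
\Span(\wedge^aR^\vee\mid n-k\le a\le n-1)=\Span(L,\dots,L^k),\qquad 0\le k\le n .
\end{equation}

By Lemma \ref{lem:incidence}(3), $Z$ is the derived zero locus of a cosection of $R^\vee(-1)$ on $\PP^{m-1}_{P_+}$. So by \ref{F:koszul}, the complex $p_*q^*N^j$ has a filtration with graded pieces
\[
\wedge^aR^\vee\otimes R\Gamma\big(\PP^{m-1}_\ZZ,\sO(j-a)\big)[a],\qquad 0\le a\le n-1 .
\]
Let $0\le j<m$. By \ref{F:P}, and by \eqref{eq:span} with $k=r=n-m$:
\begin{itemize}
\item a piece with $a<j$ lies in the span of $\wedge^aR^\vee$;
\item the piece with $a=j$ is $\wedge^jR^\vee[j]$;
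\item the pieces with $j<a<m$ vanish;
\item the pieces with $a\ge m$ lie in $\Span(L,\dots,L^r)$.
\end{itemize}
For $j=0$ the filtration starts with the unit $\sO_{P_+}\to p_*\sO_Z$, and (1) follows.

The span of the objects in (2) contains $\wedge^aR^\vee$ for $a\ge m$. By induction on $j$, it also contains $\wedge^jR^\vee$ for $0\le j<m$. By \eqref{eq:span} with $k=n$, it contains the generators $L,\dots,L^n$.
\end{proof}

\subsection{Semiorthogonal decompositions for projectivizations}

\begin{theorem}\label{thm:proj}
The $M$-linear functors
\begin{align*}
\Phi_0&=p_*q^*\colon\D(P_-)\to\D(P_+),\\
\Phi_i&=\pi_+^*(-)\otimes L^i\colon\D(M)\to\D(P_+)\qquad(1\le i\le r)
\end{align*}
are fully faithful, and their images form a semiorthogonal decomposition
\[
\D(P_+)=\big\langle\Phi_0\D(P_-),\ \Phi_1\D(M),\ \dots,\ \Phi_r\D(M)\big\rangle .
\]
\end{theorem}

\begin{proof}
On $\Dqc$, these functors have the left adjoints $\Psi_0=q_!p^*$ and $\Psi_i=\pi_{+!}(-\otimes L^{-i})$. All the $\Phi_i$ and $\Psi_i$ preserve $\D$, by Lemmas \ref{lem:basic}(2) and \ref{lem:incidence}. By \ref{F:bc} and \ref{F:dual}, they are $M$-linear and preserve colimits, and the adjunctions commute with restriction to open subsets of $M$. We work in $\Dqc$ until the last paragraph.

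\emph{Semiorthogonality.} For $1\le i\le j\le r$, adjunction and the projection formula give
\begin{align*}
\Map(\Phi_jF,\Phi_iG)&\simeq\Map(F,\ G\otimes\pi_{+*}L^{i-j}),\\
\Map(\Phi_jF,\Phi_0G)&\simeq\Map(\pi_-^*F,\ G\otimes q_*L^{-j}).
\end{align*}
Apply Lemma \ref{lem:basic}(3) to $\pi_+$, in rank $r$, and to $q$, in rank $r+1$. It shows that $\Phi_1,\dots,\Phi_r$ are fully faithful and that the images are semiorthogonal. Equivalently, the second statement says
\begin{equation}\label{eq:orth}
\Psi_i\Phi_j=0\qquad\text{for }0\le i<j\le r .
\end{equation}

\emph{Full faithfulness of $\Phi_0$.} Invertibility of the counit is local on $M$. So we may assume that we are in the setting of Lemma \ref{lem:koszul}, and check the conditions of Proposition \ref{prop:criterion}. Condition (i) is Lemma \ref{lem:basic}(3) for $q$. Condition (ii) follows from Lemma \ref{lem:koszul}(1), since $\Psi_0$ kills $L,\dots,L^r$ by \eqref{eq:orth}. For (iii), Lemma \ref{lem:basic}(1) gives $\omega_q^\bullet\simeq L^{-r-1}[r]$ locally on $P_-$. Thus $\sK$ is locally $\rho_*L^{-r-1}[r]$. Off the diagonal this vanishes by Lemmas \ref{lem:incidence}(2) and \ref{lem:basic}(3), because $0<r+1<r+2$.

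\emph{Generation.} Put $E_i=\fib(\id\to\Phi_i\Psi_i)$ and $E=E_r\circ\cdots\circ E_0$. We have $E_i\Phi_j\simeq\Phi_j$ for $i<j$ by \eqref{eq:orth}, and $E_j\Phi_j=0$ by full faithfulness. So $E$ kills the image of every $\Phi_j$. Since $E$ preserves colimits, Lemma \ref{lem:koszul}(2) shows that $E=0$ locally on $M$, and hence globally.

Finally, for $F\in\D(P_+)$, set $F_0=F$ and $F_{i+1}=E_iF_i$. This gives a tower
\[
0=F_{r+1}\to F_r\to\cdots\to F_0=F
\]
in $\D(P_+)$ with successive cofibers $\Phi_i(\Psi_iF_i)$. Each $\Psi_iF_i$ belongs to $\D$, so this is the required decomposition of $F$.
\end{proof}

\section{Abel maps for integral curves}

We return to the family $X/S$ of the introduction and deduce Theorem \ref{thm:intro:curve}.

\subsection{Derived Abel maps}
Write $M_d=\cPic{d}$, and let $f$ denote any base change of $X\to S$. We recall the classical facts that enter the definition of $A^d$ and $A_\omega^d$.

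The scheme $M_d$ classifies flat families of rank one torsion-free sheaves with Euler characteristic
\[
r=1-p_a+d,
\]
up to twists by line bundles from the base, and it carries a universal sheaf $\sJ_d$ \cite[Theorem 3.4]{AK79}, \cite[(8.5)]{AK80}. The fibers of $f$ are Cohen--Macaulay, so $\omega_f^\bullet=\omega[1]$, where $\omega$ is such a family of degree $2p_a-2$.

The derived dual $\sHom(\sJ_d,\omega)$ is a sheaf, and is such a family of degree $d'$. Its formation commutes with base change, and dualizing twice returns $\sJ_d$ \cite[Theorem 3.3.10]{BH}, \cite[(1.10)]{AK80}. This defines mutually inverse isomorphisms between $M_d$ and $M_{d'}$, both denoted $\iota$, with
\begin{equation}\label{eq:iota}
\iota^*\sJ_{d'}\simeq\sHom(\sJ_d,\omega)\otimes f^*\Lambda
\end{equation}
for a line bundle $\Lambda$ on $M_d$. By definition, $A^d=\iota\circ A_\omega^{d'}$.

Set $K_d=f_*\sJ_d$. Since $\sJ_d$ is flat over $M_d$, this complex is perfect. Its fibers $R\Gamma(J)$ have cohomology only in degrees $0$ and $1$. So $K_d^\vee$ and $K_d[1]=(K_d^\vee)^\dagger$ are two-term complexes, of ranks $r$ and $-r$.

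\begin{definition}
For every $d\in\ZZ$, let
\[
\bA^d_\omega\colon\dQuot{d'}:=\bP(K_d[1])\longrightarrow M_d
\]
be the projection, and put $\bA^d=\iota\circ\bA^{d'}_\omega\colon\dQuot{d}\to M_d$.
\end{definition}

\begin{lemma}\label{lem:abel}
\leavevmode
\begin{enumerate}
\item For an affine derived scheme $T$ over $M_d$, the $T$-points of $\dQuot{d'}$ are the pairs consisting of a line bundle $N$ on $T$ and a map $\sJ_{d,T}\otimes f^*N^{-1}\to\omega_T$ that is nonzero on every fiber of $X_T\to T$.
\item Over $M_d$, there is an equivalence $\dQuot{d}\simeq\bP(K_d^\vee)$.
\end{enumerate}
\end{lemma}

The functor in (1) is the one represented by the derived Quot scheme of \cite[\S4]{J25}. Our enhancements therefore agree with Jiang's.

\begin{proof}
By \ref{F:bc} and \ref{F:dual},
\[
\Map_T(K_{d,T}[1],N)\simeq\Map_{X_T}(\sJ_{d,T},\ \omega_T\otimes f^*N),
\]
compatibly with base change in $T$. A map on the left is surjective exactly when it is nonzero at every point of $T$. This proves (1).

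By \eqref{eq:iota} and Grothendieck duality,
\[
\iota^*K_{d'}[1]\simeq f_*\sHom(\sJ_d,\omega[1])\otimes\Lambda\simeq K_d^\vee\otimes\Lambda .
\]
Twisting by a line bundle does not change a projectivization, so (2) follows.
\end{proof}

\subsection{Semiorthogonal decompositions for Quot schemes}
We prove the theorem together with the supplementary statements of \cite[Theorem 4.4]{J25}.

\begin{theorem}\label{thm:curve}
Let $d\in\ZZ$.
\begin{enumerate}
\item The maps $\bA^d$ and $\bA^d_\omega$ are proper and quasi-smooth. Their relative virtual dimensions are $d-p_a$ and $p_a-2-d$.
\item Their classical truncations are $A^d$ and $A^d_\omega$. In particular, $\dQuot{d}=\emptyset$ for $d<0$.
\item For $d\ge p_a-1$, there is an $M_d$-linear semiorthogonal decomposition
\[
\D(\dQuot{d})=\Big\langle \D(\dQuot{d'}),\ (1-p_a+d)\text{ copies of }\D(M_d)\Big\rangle .
\]
For $d=p_a-1$, this is an $M_d$-linear equivalence between the derived categories of the sources of $\bA^d_\omega$ and $\bA^d$.
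\item The map $\bA^d$ is surjective exactly when $d\ge p_a$.
\item For $d\ge2p_a-1$, the derived scheme $\dQuot{d}$ is classical, $\bA^d$ is a projective bundle with fiber $\PP^{d-p_a}$, and the first component in \textup{(3)} is zero. For $0\le d\le 2p_a-2$, the map $\bA^d$ is not smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\sE=K_d^\vee$. By Lemma \ref{lem:abel}(2), the maps $\bA^d$ and $\bA_\omega^d$ are the maps $\pi_+$ and $\pi_-$ of \S\ref{sec:proj}. So (1) is Lemma \ref{lem:basic}(1), and (3) is Theorem \ref{thm:proj}.

For (2), it is enough to treat $\bA^d_\omega$, and we argue as in \cite[(5.17)]{AK80}. Let $T$ be classical in Lemma \ref{lem:abel}(1). A nonzero map between rank one torsion-free sheaves on an integral curve is injective. By the fiberwise criterion for flatness, the maps in that lemma are therefore the injections with $T$-flat cokernel. The cokernel has length $(p_a-1)-r=d'$ on each fiber. Conversely, the kernel of a $T$-flat quotient of $\omega_T$ of length $d'$ is a flat family of rank one torsion-free sheaves of degree $d$. It is thus of the form $\sJ_{d,T}\otimes f^*N^{-1}$ for a unique map $T\to M_d$. As these sheaves are simple, $N$ and this identification are unique up to unique isomorphism. The two constructions are mutually inverse.

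The fiber of $A^d$ over a geometric point $J$ is the projective space of lines in $H^0(J)$, and $h^0(J)-h^1(J)=r$. So $A^d$ is surjective for $d\ge p_a$. For the converse, take a line bundle with $h^1=0$ on a geometric fiber. While $h^0>0$, subtracting a smooth point outside the base locus lowers $h^0$ by one and keeps $h^1=0$. We reach a line bundle of degree $p_a-1$ without sections. Subtracting more smooth points gives one in every lower degree. This proves (4).

If $d\ge2p_a-1$, then $d'<0$, so $\bP(K_d[1])$ is empty by (2). Hence $\pi_0(K_d[1])=0$, and $K_d$ is a vector bundle of rank $r$. This gives the first half of (5).

Now let $0\le d\le2p_a-2$. On a geometric fiber, a nonzero section of $\omega$ gives an inclusion $\sO\subseteq\omega$ of colength $2p_a-2$. Choose $\sO\subseteq J\subseteq\omega$ with $J/\sO$ of length $d$. Then $H^0(J)\ne0$ and $H^1(J)^\vee=\operatorname{Hom}(J,\omega)\neq0$. The fiber over $J$ is nonempty of dimension $h^0(J)-1$, which exceeds the relative virtual dimension $r-1$. So $\bA^d$ is not smooth.
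\end{proof}

\end{document}
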